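\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\swapnumbers
\renewcommand{\thepart}{\Roman{part}}

\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sq}{\widehat{\square}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\glob}{Glob}
\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\Cub}{Cub}
\DeclareMathOperator{\Fil}{Fill}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sd}{sd}
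\DeclareMathOperator{\id}{Id}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\title{Transverse complexes as a combinatorial model of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaucher proposed the transverse degeneracy maps, which crush a cube without shortening it, as the degeneracy maps of directed homotopy theory. We identify the homotopy theory that they produce. A transverse complex is a finite cell complex of symmetric transverse sets in which cube chains can be degenerated as well as cubes. Marking some of its vertices yields a flow whose execution paths have a length. We prove that, after inverting the weak equivalences, this realization is an equivalence of $\infty$-categories between the marked transverse complexes without loops and the finite graded flows without loops whose globular cells have dimension at most their length. The same holds with loops under a finiteness condition. Time is neither subdivided nor rescaled, and the analogous statement for precubical sets is false. The main ingredients are the Cohen--Macaulay property of a complex of cotransverse maps and an approximation theorem for families of null-homotopies which does not raise the dimension.
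\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

\subsection*{Presentation}

In ordinary topology, degeneracy maps earn their place through the simplicial approximation theorem: thanks to them, all maps and all homotopies can be described combinatorially. The usual cubical degeneracies contract edges, so they cannot play this role in a theory which must remember that an action takes time. Gaucher's symmetric transverse sets \cite{symcub,DD} have degeneracies of another kind, such as $(x,y)\mapsto(\max(x,y),\min(x,y))$, which preserve the length of every execution path.

It is proved in \cite{DD} that the various realizations of a cofibrant symmetric transverse set as a flow agree up to homotopy. This comparison is extended to other indexing categories in \cite{Thick,Cdirect}. These results do not say which flows, which maps of flows and which homotopies are obtained. The present paper answers these three questions for finite cell complexes.

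Two adjustments are made to the setting of \cite{DD}. Firstly, there is a length-preserving map of flows from a square to a path of two edges, but the symmetric transverse set freely generated by this path has no $2$-cube to receive it. We therefore add the degeneracies of cube chains, by means of a Segal condition. The finite cell complexes obtained in this way are called \textit{transverse complexes}. Every finite precubical set, and more generally every finite cellular symmetric transverse set, generates a transverse complex with the same cells and an equivalent flow. Secondly, as for multipointed $d$-spaces, only some \textit{marked} vertices are regarded as states.

A marked transverse complex $K$ thus has a flow $\|K\|$, graded by the length of execution paths. A map is a \textit{weak equivalence} if it is bijective on marked vertices and induces weak homotopy equivalences on the path spaces between them. A graded flow is \textit{admissible} if, up to weak equivalence, it is a finite cell complex whose globes of length $n$ have dimension at most $n$. The flow $\|K\|$ is always admissible when $K$ has no directed cycle, or when all its vertices are marked.

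\begin{thmN}[Theorem~\ref{main}]
The functor $K\mapsto\|K\|$ exhibits the $\infty$-category of admissible flows as the localization at the weak equivalences of the category of marked transverse complexes having an admissible flow. Likewise, the $\infty$-category of admissible flows without loops is the localization of the category of all marked transverse complexes without directed cycles.
\end{thmN}

Every finite cellular flow without loops has an admissible grading, and every map between two such flows is realized (Corollary~\ref{ungraded}). The degeneracies are needed: for marked precubical sets the functor is not even full (Proposition~\ref{precubical}).

The difficulty is that the bound on dimensions leaves no room for cylinders. For instance, the space of paths of length $2$ of a transverse complex is always a graph. The usual comparison theorems for model categories or cofibration categories are therefore not available. They are replaced by two results. The first one is the content of Part~\ref{partI}.

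\begin{thmN}[Theorem~\ref{CM}]
Let $P$ be a concatenation of cubes of total length $n$. For $\varnothing\neq I\subset\Z/n$, let $R_I\subset\{0<1\}^{\Z/n}$ be defined by $x_k\leq x_{k+1}$ for $k\notin I$. The strictly increasing maps $R_I\to P$ are the simplices of a homotopy Cohen--Macaulay complex of dimension $n-1$.
\end{thmN}

The second one, Theorem~\ref{filling}, says that the category of combinatorial fillings of a sphere of execution paths has the homotopy type of the space of its null-homotopies.

Among earlier works, the closest to our main theorem is Krishnan's cubical approximation \cite{Kr1,Kr2}. It compares cubical sets and directed spaces by subdividing time and by using degeneracies which contract edges. Ziemia\'nski \cite{Z0} realizes any finite complex as a component of the execution space of a PV-program; this concerns one path space rather than a flow, and it does not concern maps. Our description of path spaces by cube chains and permutohedra follows Ziemia\'nski \cite{Z1}; see also \cite{Thick}, and \cite{DS,CLS} for necklaces. The sources of the other borrowed arguments are indicated where they are used.

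\subsection*{Future works}

We do not know whether the main theorem holds for cofibrant symmetric transverse sets alone, without the Segal condition. Infinite complexes and labelled complexes are also left open.

\subsection*{Outline of the paper}

Part~\ref{partI} is combinatorial. Section~\ref{s-neck} introduces necklaces. Section~\ref{s-pi} proves that the complex of singular cube chains of a necklace is highly connected. Section~\ref{s-box} deduces Theorem~\ref{CM} and an extension lemma.

Part~\ref{partII} is homotopical. Section~\ref{s-complex} defines transverse complexes and their flows. Section~\ref{s-spindle} builds cubical models of globes, and Section~\ref{s-attach} explains how to attach them. Section~\ref{s-fill} proves the theorem on fillings. Section~\ref{s-main} proves the main theorem.

\subsection*{Prerequisites and notations}

As in \cite{DD}, $[n]$ is the poset $\{0<1\}^n$, $\sq$ is the category of these posets and of the maps preserving the covering relation, and a symmetric transverse set is a presheaf on $\sq$. It is \textit{cellular} if it is built by attaching the representables $\sq[n]$ along their boundaries $\de\sq[n]$. A \textit{flow} is a small topologically enriched semicategory. Flows carry the q-model structure, whose weak equivalences are bijective on states and weak homotopy equivalences on path spaces; it is left proper \cite{leftproper}.

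We use the language of $\infty$-categories \cite{Cis}. A small category is identified with its classifying space, and ``equivalence'' of spaces means weak homotopy equivalence. A space is $(-1)$-connected if it is nonempty, and $\mathbf S^{-1}=\varnothing$.

\subsection*{Warnings}

All transverse complexes have finitely many cells. All localizations are $\infty$-categorical, and no model structure on transverse complexes is asserted.

\part{Combinatorial study of cotransverse maps}\label{partI}

\section{Necklaces}\label{s-neck}

\begin{defn}
A \textit{graded poset} of length $n$ is a finite poset with a least and a greatest element whose maximal chains all have $n+1$ elements. It is partitioned into \textit{levels} $0,\dots,n$. A map is \textit{cotransverse} if it preserves the covering relation. The poset $Q\vee Q'$ is obtained by identifying the top of $Q$ with the bottom of $Q'$. A \textit{necklace} is a poset $[n_1]\vee\dots\vee[n_r]$ with $r\geq0$ and $n_i\geq1$; the $[n_i]$ are its \textit{beads}. Necklaces and cotransverse maps form a category $\N$, and those of length $n$ form a full subcategory $\N_n$.
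\end{defn}

All maps between graded posets are cotransverse in the sequel. Between posets of the same length, this means increasing and level-preserving.

\begin{defn}
A \textit{face} of a necklace $N$ is a subposet which is a concatenation of cubical faces of beads. The image of a map $f:Q\to N$ lies in a smallest face $N_f$, whose beads are the intervals between the successive levels on which $f$ is constant. The map $f$ is \textit{tight} if $N_f=N$.
\end{defn}

We identify $[n]$ with the poset $2^\Gamma$ of subsets of an $n$-element set $\Gamma$. Its faces of length $n$ are the necklaces $N_F$ indexed by the ordered partitions $F$ of $\Gamma$. They form the face poset of the permutohedron of dimension $n-1$. Hence the faces of length $n$ of a necklace of length $n$ with $r$ beads form the face poset of a product of permutohedra, of dimension $n-r$.

The \textit{comparator} $\gamma_{ij}:[n]\to[n]$ replaces $(x_i,x_j)$ by $(\min(x_i,x_j),\max(x_i,x_j))$.

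\begin{lem}\label{acyclic}
Let $\prec$ be a relation without cycles on $\Gamma$, and let $R\subset[n]$ be defined by $x_i\leq x_j$ for $i\prec j$.
\begin{enumerate}
\item If $\gamma$ is a product of the $\gamma_{ij}$ with $i\prec j$ in which all of them occur, then all high powers of $\gamma$ are retractions onto $R$. In particular, every necklace is a retract of a cube.
\item The poset of the $F$ such that $N_F\subset R$ is contractible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose real numbers with $a_i<a_j$ for $i\prec j$. A comparator which moves $x$ increases $\sum a_ix_i$. (2) These $F$ index the cells of the braid arrangement which partition the nonempty open convex set $\{t\in\mathbb R^\Gamma\mid t_j<t_i\text{ for }i\prec j\}$.
\end{proof}

\section{Singular cube chains of a necklace}\label{s-pi}

In Sections~\ref{s-pi} and~\ref{s-box}, $P$ is a necklace of length $n\geq1$. Its elements are regarded as subsets of $\{1,\dots,n\}$, the beads corresponding to consecutive intervals in increasing order.

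\begin{defn}
An \textit{$n$-complex} is a presheaf $Z$ on the poset of nonempty subsets of a set of $n$ \textit{colours}. An element of $Z_I$ is a simplex of \textit{type} $I$. We identify $Z$ with the regular cell complex obtained by gluing these simplices, and we set $Z_\varnothing=\{*\}$.
\end{defn}

\begin{nota}
Let $\Pi(P)$ be the regular cell complex whose cells are the pairs $(F,f)$, where $F$ is an ordered partition of $\Gamma$ and $f:N_F\to P$ is a map. Such a cell is a copy of the face $F$ of the permutohedron, and its faces are obtained by restricting $f$.
\end{nota}

\begin{prop}\label{homology}
One has $\widetilde H_i(\Pi(P))=0$ for $i\leq n-2$.
\end{prop}

\begin{proof}
We argue by induction on $n$, the case $n=1$ being clear. For $\varnothing\neq X\in P$, let $X^-\in P$ be $X$ without its greatest element. The map $X\mapsto X^-$ is increasing.

\textit{Step 1: the complex of last beads.} Let $\Lambda$ be the $n$-complex whose simplices of type $B\subset\Gamma$ are the maps $c:2^B\to P$ preserving the top. The face omitting $k$ is $T\mapsto c(T\cup k)$. For $k\notin B$, define a simplex $k*c$ of type $B\cup k$ by
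\[(k*c)(T\cup k)=c(T),\qquad (k*c)(T)=c(T)^-\qquad(T\subset B).\]
This cone construction commutes with faces, the empty one included. For $k\in B$, let $e_kc$ be the cone on the face of $c$ omitting $k$. The cone is a chain homotopy from the identity of the augmented chain complex to the map which is $0$ on the types not containing $k$ and $1-e_k$ on the others. The composite of these $n$ maps vanishes below degree $n-1$. Hence $\widetilde H_i(\Lambda)=0$ for $i\leq n-2$.

\textit{Step 2: reduction to a kernel.} A cell of $\Pi(P)$ with at least two beads is a product $a\times c$. Here $c$ is its last bead, a simplex of $\Lambda$ of some type $B$, and $a$ is a cell of $\Pi(P_{\leq x})$, where $x=c(\varnothing)$ and the labels are taken in $A=\Gamma\setminus B$. We always write $p=|A|$ and $q=|B|$.

The permutohedron is a truncated simplex, and undoing the truncation sends the face $F$ to the last block of $F$. This gives a surjective chain map $C_*(\Pi(P))\to C_*(\Lambda)$. It is bijective on cells with one bead, and it sends $a\times c$ to $c$ if $a$ is a vertex and to $0$ otherwise. Its kernel $I_*$ consists of the sums $\sum_c\zeta_c\times c$ where each $\zeta_c$ has augmentation zero. By Step~1, it suffices to prove that every cycle $\gamma\in I_i$ with $i\leq n-2$ is a boundary in $\Pi(P)$.

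Consider a nonzero term $\zeta\times c$ of $\gamma$ with $q$ maximal. Then $\zeta$ is a reduced cycle of $\Pi(P_{\leq x})$ of degree $i-q+1$. If $i<n-2$, this degree is at most $p-2$, so $\zeta=\de\eta$ by induction. Subtracting $\de(\eta\times c)$ replaces the term by terms with a smaller $q$, and this settles the case $i<n-2$.

If $i=n-2$, then $p\geq2$ and $\zeta=\sum\zeta_a\,a$ is a combination of maps $a:2^A\to P_{\leq x}$. Let $\wt X$ be the sum of the elements of $X\in P$. For a cell $(F,f)$, let $\Phi_t(f)$ be the maximum of $\wt f(X)$ over the elements $X\in N_F$ of level $t$, and let $\Phi=\sum_t\Phi_t$. The \textit{complexity} of the cell is the pair $(\Phi,q)$, ordered lexicographically. We shall construct a chain $z$ such that $\de z\in I_{n-2}$ and
\begin{equation}\label{leading}
\de z=\pm\,\zeta\times c+(\text{cells of complexity less than the greatest one in }\zeta\times c).
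\end{equation}
Subtracting $\pm\de z$ decreases the multiset of complexities of the cells of $\gamma$. So $\gamma$ is reduced to $0$ in finitely many steps.

\textit{Step 3: construction of $z$.} For $S\subset A$ and $T\subset B$, let $g_a(S,T)\in P$ be the union of $a(S)$ and of the $|T|$ smallest elements of $c(T)\setminus a(S)$. This is increasing in $S$. It is increasing in $T$ as well, because it is obtained from $c(T)$ by removing the $p-|S|$ greatest elements outside $a(S)$. Thus $g_a$ is a top cell extending $a\vee c$. The operators $e_k$ commute, and we set
\[z=\prod_{k\in B}(1-e_k)\sum_a\zeta_a\,g_a=\sum_{a}\sum_{G\subset B}(-1)^{|G|}\zeta_a\,g_{a,G}.\]
Explicitly, $g_{a,G}(S,T)$ consists of the $|S|+|T|$ smallest elements of $g_a(S,T\cup G)$.

One has $\de z=\sum\pm z|_X$, where $\varnothing\neq X\subsetneq\Gamma$ and $z|_X$ is the restriction to the necklace of the sets comparable with $X$. The value $g_{a,G}(S,T)$ depends on $a$ only through $a(S)$, and $\zeta$ is a cycle. Hence $z|_X=0$ whenever $\varnothing\neq X\cap A\neq A$. In particular, the face of $z$ in $\Lambda$ omitting $k\in A$ vanishes. The face omitting $k\in B$ vanishes because of the factor $1-e_k$. Therefore $\de z\in I_{n-2}$.

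\textit{Step 4: proof of \eqref{leading}.} Let $t=|S|+|T|$. One has $\wt g_{a,G}(S,T)\leq\wt g_a(S,T)$, and $g_a(S,T)$ has the least weight among the $t$-element sets between $a(S)$ and $c(T)$. One of these sets is a value of $a\vee c$. Hence $\Phi_t(g_{a,G})\leq\Phi_t(a\vee c)$ for all $t$. The cells of $z|_X$ with $X\supsetneq A$ have a smaller $q$, so they are allowed in \eqref{leading}. The terms with $X=A$ and $G=\varnothing$ give $\zeta\times c$. There remain the cells $g_{a,G}|_X$ with $X\subset B$, and those with $X=A$ and $G\neq\varnothing$.

Let $x_t$ be the set of the $t$ smallest elements of $x$, and let $a_0(S)=x_{|S|}$. The coefficients of $\zeta$ sum to zero, so some $a\neq a_0$ occurs in $\zeta$, and $\Phi(a_0\vee c)<\Phi(a\vee c)$. This settles the cells with $a=a_0$.

For $a\neq a_0$, let $t$ be the least level on which $a$ differs from $a_0$. Then $t\geq1$ and $\wt x_t<\Phi_t(a\vee c)$. If $X\subset B$, every $(S,T)$ of level $t$ comparable with $X$ has $T\neq\varnothing$. Then $a(S)=x_{|S|}\subset x_t\subset c(T)$, whence $\wt g_{a,G}(S,T)\leq\wt x_t$. If $X=A$, $G\neq\varnothing$ and $|S|=t$, then either $a(S)=x_t$, or the least element of $c(G)\setminus a(S)$ is smaller than the greatest element of $a(S)$. In the second case $\wt g_{a,G}(S,\varnothing)<\wt a(S)$. In all cases $\Phi_t(g_{a,G}|_X)<\Phi_t(a\vee c)$, which proves \eqref{leading}.
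\end{proof}

\begin{prop}\label{piconn}
The complex $\Pi(P)$ is $(n-2)$-connected.
\end{prop}

\begin{proof}
By Proposition~\ref{homology}, it remains to prove simple connectivity for $n\geq3$. For each maximal chain $C$ of $P$, the cells with image $C$ form a permutohedron. These permutohedra are disjoint and contain all vertices. Collapse each of them to a point.

A remaining edge joins two chains $C,C'$ which differ at one level $t$. It involves two $t$-element sets $X,X'\subset\Gamma$ differing by one exchange, sent to $C$ and $C'$ respectively. Consider the top cell which sends $X$ to $C$ and all other sets to $C'$. Its vertices with image $C$ are those of a facet, and the other vertices span a connected graph. So all edges from $C$ to $C'$ with the same $X$ become homotopic, and likewise all edges with the same $X'$. The exchange graph of $t$-element sets is connected and contains a triangle. Hence all edges from $C$ to $C'$ become homotopic.

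Finally, a cell $(F,f)$ with $f$ an isomorphism has exactly one vertex for each $C$, and one edge for each adjacent pair $C,C'$. Every loop therefore comes from this contractible cell.
\end{proof}

\section{The complex of boxes}\label{s-box}

From now on $\Gamma=\Z/n$, and this is also the set of colours.

\begin{defn}
For $\varnothing\neq I\subset\Z/n$, the \textit{box} $R_I\subset[n]$ is defined by $x_k\leq x_{k+1}$ for all $k\notin I$. It is a product of $|I|$ chains. Let $\Bx(P)$ be the $n$-complex whose simplices of type $I$ are the maps $R_I\to P$.
\end{defn}

\begin{defn}
An $m$-complex is \textit{Cohen--Macaulay} if the link of every simplex with $i\geq0$ vertices is $(m-i-2)$-connected.
\end{defn}

Let $\pi_k=\gamma_{k,k+1}$. For $J\subsetneq\Z/n$, let $\pi_J$ be the retraction onto $R_{\Gamma\setminus J}$ which sorts the coordinates along each arc formed by the pairs $(k,k+1)$ with $k\in J$. By Lemma~\ref{acyclic}, it is a power of any product of the $\pi_k$ involving exactly the $k\in J$. One has $\pi_J\pi_k=\pi_J$ for $k\in J$.

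\begin{prop}\label{links}
The link in $\Bx(P)$ of a simplex $g$ of type $I\neq\varnothing$ is $(n-|I|-2)$-connected.
\end{prop}

\begin{proof}
Let $J=\Gamma\setminus I$. The maximal simplices of the link are the maps $f:[n]\to P$ extending $g$, and the $\pi_k$ with $k\in J$ act on them on the right. If $f\pi_{k_1}\cdots\pi_{k_r}=f$, then $f=f\pi_{\{k_1,\dots,k_r\}}$, so $f\pi_{k_i}=f$ for all $i$. Hence there is a total order such that $f\pi_k\leq f$ for all $f$ and $k\in J$.

The face of $f$ omitting the colours $J'\subset J$ first appears in $f\pi_{J'}$. It belongs to an earlier simplex if and only if $f\pi_k\neq f$ for some $k\in J'$. So $f$ is attached along a union of facets, and there is at least one such facet unless $f=g\pi_J$. This is a shelling.
\end{proof}

The next proof uses the action of the affine $0$-Hecke monoid by cyclic sorting operators (see \cite{HST}), Floyd's argument on primitive sorting networks \cite[Section~5.3.4]{Knuth}, and half-spaces of the Shi arrangement.

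\begin{prop}\label{retract}
The space $\Bx(P)$ is a retract up to homotopy of $\Pi(P)$.
\end{prop}

\begin{proof}
We may assume $n\geq2$. Let $\Sigma$ be the affine Coxeter complex of real sequences $(y_i)_{i\in\Z}$ with $y_{i+n}=y_i+1$, modulo constants. The generator $s_k$ exchanges the entries $k$ and $k+1$ modulo $n$. The fundamental alcove $\Delta$ consists of the nondecreasing sequences, and its face $\Delta_I$ of type $I$ is given by $y_k=y_{k+1}$ for $k\notin I$.

The $\pi_k$ satisfy the braid relations, so a reduced word $w=s_{k_1}\cdots s_{k_r}$ defines $\pi_w=\pi_{k_1}\cdots\pi_{k_r}$. Since $\pi_k$ is the identity on $R_I$ for $k\notin I$, the formula $w\Delta_I\mapsto\pi_w|_{R_I}$ defines a map $\Sigma\to\Bx([n])$.

Let $y$ be interior to $w\Delta$, and let $x$ be in the image of $\pi_w$, extended periodically. We claim that
\[i<j\text{ and }y_i>y_j\ \Longrightarrow\ x_i\leq x_j.\]
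By induction on the length of $w$, it suffices to check that this property survives when two entries $y_k<y_{k+1}$ are exchanged and $(x_k,x_{k+1})$ is sorted. Let $j>k+1$. If $y_{k+1}>y_j$, then $\min(x_k,x_{k+1})\leq x_j$. If $y_k>y_j$, then also $y_{k+1}>y_j$, so $\max(x_k,x_{k+1})\leq x_j$. The indices $i<k$ are treated symmetrically, and the claim follows.

Let $R$ be a box or a necklace $N_F$. Let $\Sigma_R$ be the intersection of the half-spaces $y_i\geq y_j$, over the $i<j<i+n$ such that $x_i\leq x_j$ holds on $R$. It is a convex subcomplex which increases with $R$. It is nonempty because these inequalities form no cycle modulo $n$. By the claim, its simplices are sent to maps with values in $R$. Moreover $\Delta_I\subset\Sigma_{R_I}$.

Let $\mathcal Q$ be the poset of pairs $(R,f:R\to P)$, ordered by restriction. Composition with $f$ gives compatible maps $\Sigma_R\to\Bx(P)$, hence a map
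\[\theta:\mathcal Q\simeq\hocolim_{(R,f)\in\mathcal Q}\Sigma_R\longrightarrow\Bx(P).\]
The face posets of $\Bx(P)$ and $\Pi(P)$ are contained in $\mathcal Q$. On the first one $\theta$ is homotopic to the identity, since $\Delta_I\subset\Sigma_{R_I}$ is sent onto the simplex $f$. The poset of triples $(F,I,f:R_I\to P)$ with $N_F\subset R_I$ is equivalent to the face poset of $\Bx(P)$ by Lemma~\ref{acyclic}(2). The inequality $(N_F,f|_{N_F})\leq(R_I,f)$ then shows that $\Bx(P)\to\mathcal Q$ factors through $\Pi(P)$ up to homotopy.
\end{proof}

\begin{thm}\label{CM}
The $n$-complex $\Bx(P)$ is Cohen--Macaulay, and so is the $(n-1)$-complex obtained by deleting the colour $0$.
\end{thm}

\begin{proof}
The first assertion follows from Propositions~\ref{piconn}, \ref{links} and~\ref{retract}. A Cohen--Macaulay $m$-complex is recovered from the deletion of a colour by coning off $(m-3)$-connected links, so this deletion is $(m-3)$-connected. Apply this remark to all links.
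\end{proof}

The following lemma adapts the colouring lemma of Hatcher and Wahl \cite{HW} to complexes whose simplices are not determined by their vertices.

\begin{lem}\label{colouring}
Let $S$ be a Cohen--Macaulay $m$-complex and let $0\leq j\leq m-1$. Let $Z\to S$ be a map of $m$-complexes, where $Z$ is a PL triangulation of $\mathbf S^{j-1}$. It extends to a map of $m$-complexes on a PL triangulated ball having $Z$ as its boundary and as a full subcomplex.
\end{lem}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. A \textit{weak map} from a simplicial complex to $S$ consists of an arbitrary colouring $\kappa$ of the vertices and of simplices $f(\sigma)\in S_{\kappa(\sigma)}$ compatible with faces. Taking greatest colours gives a weak map $\sd S\to S$ on the barycentric subdivision. By relative simplicial approximation, $\sd Z\to\sd S$ extends over a PL ball. Add the standard collar between $Z$ and $\sd Z$. We obtain a weak extension on a ball in which $Z$ is full.

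Call a nonempty simplex \textit{bad} if each of its colours occurs on it at least twice. Let $\sigma$ be bad of maximal dimension $p$. It is not in $Z$, so its link $\ell$ is a sphere of dimension $j-p-1$. By maximality, $\ell$ has no bad simplex and no colour of $\sigma$. So it maps to the link of $f(\sigma)$, which is Cohen--Macaulay with at least $m-p$ colours. Extend this map over a ball $B$ by induction, and replace $\sigma*\ell$ by $\de\sigma*B$. This removes $\sigma$ and creates no bad simplex. Every new simplex has a new vertex, so $Z$ remains full. After finitely many steps, the vertices of each simplex have distinct colours.
\end{proof}

\part{Homotopy theory of transverse complexes}\label{partII}

\section{Transverse complexes and their flows}\label{s-complex}

By Lemma~\ref{acyclic}(1), symmetric transverse sets are the same thing as presheaves on $\N$. A necklace is identified with the presheaf that it represents.

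\begin{defn}
A symmetric transverse set $L$ satisfies the \textit{Segal condition} if the maps $L(N\vee N')\to L(N)\times_{L_0}L(N')$ are bijective. These objects form a reflective subcategory containing the necklaces, with reflection $K\mapsto K^+$. A map of this subcategory is \textit{cellular} if it is a finite composite of pushouts of the maps $\de\sq[n]^+\to\sq[n]$, $n\geq0$. A \textit{transverse complex} is an object $L$ such that $\varnothing\to L$ is cellular.
\end{defn}

Colimits of transverse complexes are taken in this subcategory. A finite precubical set is identified with the transverse complex that it generates; the cells are its cubes. Necklaces are examples.

A \textit{word} of a transverse complex $L$ is a vertex, or a composable sequence $\mathbf c$ of cells of positive dimension. It defines a map $\mathbf c:N_{\mathbf c}\to L$. We order words by their length, then by the multiset of dimensions of their letters.

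\begin{prop}\label{normal}
Every element of $L(N)$ can be written in a unique way as $\mathbf cf$, where $\mathbf c$ is a word and $f:N\to N_{\mathbf c}$ is tight. If $f$ is not tight, the normal form of $\mathbf cf$ involves a smaller word.
\end{prop}

\begin{proof}
For a graded poset $Q$, let $\widetilde L(Q)$ be the set of pairs $(\mathbf c,f)$ with $f:Q\to N_{\mathbf c}$ tight. We prove by induction on the number of cells that $\widetilde L$ is a presheaf on graded posets satisfying the Segal condition, that $(\mathbf c,f)=f^*(\mathbf c,\id)$, and that $(\mathbf c,f)\mapsto\mathbf cf$ identifies its restriction to $\N$ with $L$. Adding a vertex is harmless. Let $L'$ be obtained from $L$ by attaching a cell of dimension $m\geq1$.

The elements $\mathbf cf$, with $f$ arbitrary, form a subobject of $L'$ which satisfies the Segal condition and contains all cells. So they exhaust $L'$. If $f$ is not tight, restrict $\mathbf c$ to the face $N_f$. Proper faces of cells lie in $L$, and replacing them by their normal forms gives a smaller word. This proves the existence of normal forms and the last assertion.

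Let $Q[s,t]$ be the part of $Q$ between the levels $s$ and $t$, each of these two levels being collapsed to a point. The maps $Q[s,u]\to Q[s,t]\vee Q[t,u]$ and the Segal condition give a natural associative product
\[\widetilde L(Q[s,t])\times_{L_0}\widetilde L(Q[t,u])\longrightarrow\widetilde L(Q[s,u]).\]
An element of $\widetilde{L'}(Q)$ amounts to cutting $Q$ into slices $Q[s,t]$, each labelled by an element of $\widetilde L$ or by a tight map to $[m]$, with matching endpoints and with no two consecutive labels of the first kind. A non-tight map to $[m]$ factors through a proper face, so the attaching map converts it naturally into an element of $\widetilde L$. To restrict along $Q'\to Q$, restrict all labels, convert the maps which are no longer tight, and multiply consecutive labels of the first kind. This is functorial because the product is natural and associative and because non-tight maps remain non-tight.

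The Segal condition holds, since a tight map to $[m]$ is nonconstant on every inner level. We obtain a map $L'\to\widetilde{L'}|_{\N}$ which sends $\mathbf cf$ to $(\mathbf c,f)$ for tight $f$. This proves uniqueness and completes the induction.
\end{proof}

\begin{defn}
A \textit{graded flow} is a flow over the one-state flow $(\{1,2,\dots\},+)$. Write $\P^n_{\alpha,\beta}X$ for the space of paths of length $n$ from $\alpha$ to $\beta$. Let $\F$ be the $\infty$-category presented by this slice of the q-model structure. The globe $\glob_n(Y)$ has two states $0,1$ and a space $Y$ of paths from $0$ to $1$, all of length $n$. An \textit{admissible cell} is the map $\varnothing\to\{0\}$ or a map
\[\glob_n(\mathbf S^{d-1})\longrightarrow\glob_n(\mathbf D^d)\qquad\text{with }0\leq d\leq n-1;\]
the dimension of this globe is $d+1$. A graded flow is \textit{admissible} if it is obtained from $\varnothing$ by finitely many pushouts in $\F$ of admissible cells.
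\end{defn}

A map of flows is \textit{fully faithful} if it is injective on states and an equivalence on each path space. Adding identities takes relative globular complexes to cofibrations of topological categories. It therefore takes homotopy pushouts along maps which are injective on states to pushouts of $\infty$-categories. Fully faithful functors of $\infty$-categories are stable under pushout by \cite[Theorem~0.1]{HRS}, where this fact is credited to Martini and Wolf. Hence:

\begin{prop}\label{ff}
A homotopy pushout of a fully faithful map of graded flows is fully faithful.
\end{prop}

\begin{defn}
The graded flow $|L|$ of a transverse complex has the vertices as states. The space $\P^n_{\alpha,\beta}|L|$ is the category of the maps $N\to L$ from $\alpha$ to $\beta$ with $N\in\N_n$. Composition is concatenation. A \textit{marked} transverse complex is equipped with a set of marked vertices, which maps must preserve. The full subflow of $|L|$ on the marked vertices is denoted by $\|L\|$. A map $f$ is a \textit{weak equivalence} if $\|f\|$ is one.
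\end{defn}

A word of positive length between marked vertices is \textit{irreducible} if it is not a product of two such words.

\begin{prop}\label{cells}
Let $L$ be a marked transverse complex.
\begin{enumerate}
\item The space $\P^n|L|$ is built up to homotopy by attaching one product of permutohedra for each word of length $n$.
\item The flow $\|L\|$ is built up to homotopy from its states by attaching one globe $\glob_n(\mathbf D^{n-r})$ for each irreducible word of length $n$ with $r$ letters. It is thus admissible if all vertices are marked, or if $L$ has no directed cycle.
\item The functor $|-|$ takes pushouts along cellular maps to homotopy pushouts.
\item If $K$ is a finite cellular symmetric transverse set, $|K^+|$ is naturally equivalent to the realizations of $K$ defined in \cite{DD}.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $hX$ for the category of elements of a presheaf $X$ on $\N_n$, that is, for its homotopy colimit. Let $\de N\subset N$ be the presheaf on $\N_n$ of non-tight maps. By Proposition~\ref{normal}, the restriction of $L$ to $\N_n$ is built by attaching the $N_{\mathbf c}$ along the $\de N_{\mathbf c}$, in increasing order. The space $hN$ is contractible. Every element of $\de N$ lies in a smallest face, so $\de N$ is the homotopy colimit of the proper faces of length $n$. Hence $(hN,h\de N)$ is equivalent to the product of permutohedra and its boundary.

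(2) These equivalences show that concatenation is an equivalence of pairs
\[(hN,h\de N)\times(hN',h\de N')\longrightarrow\big(h(N\vee N'),h\de(N\vee N')\big).\]
List the irreducible words in increasing order, and let $X_i\subset\|L\|$ be the subflow given by the products of the first $i$ of them. Let $\mathbf c$ be the next one. The path spaces of the pushout of $X_i$ along $\glob_n(h\de N_{\mathbf c})\to\glob_n(hN_{\mathbf c})$ are built from products of such pairs, one for each word of $X_{i+1}$. By the displayed equivalence, the map from this pushout to $X_{i+1}$ is an equivalence cell by cell.

(3) Mark all vertices. By the proof of (2), attaching a cube to $L$ attaches to $|L|$ the globe by which $|\sq[n]|$ is obtained from $|\de\sq[n]^+|$.

(4) The flow $|\sq[n]|$ is naturally equivalent to the poset $[n]$. By (3) and by induction on the dimension and on the cells, $\hocolim_{[n]\to K}|\sq[n]|\to|K^+|$ is an equivalence. The source is a cofibrant realization in the sense of \cite[Section~6]{DD}, where all realizations are shown to agree on cellular objects.
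\end{proof}

\section{Cubical models of globes}\label{s-spindle}

A length $n\geq1$ is fixed in Sections~\ref{s-spindle}, \ref{s-attach} and~\ref{s-fill}.

\begin{defn}
Let $\mathbf T$ be the necklace with $n$ beads $[1]$. A \textit{spindle} is a transverse complex $V$ over $\mathbf T$ having exactly one vertex, denoted by $0$ or $1$, over each end of $\mathbf T$. The other vertices are \textit{inner}. We write $\P(V)=\P_{0,1}|V|$. The spindle is \textit{regular} if $\P_{v,1}|V|$ is contractible for every inner vertex $v$.
\end{defn}

Necklaces of length $n$ are regular spindles with a contractible $\P$.

\begin{lem}\label{regular}
A pushout of regular spindles along a cellular map is regular, and $\P$ takes it to a homotopy pushout.
\end{lem}

\begin{proof}
Regard flows as $\infty$-categories. The full subcategory $V_{>0}$ of $|V|$ on the vertices other than $0$ is the flow of a subcomplex. By Proposition~\ref{cells}(3), both $|V|$ and $V_{>0}$ preserve the pushout. Regularity means that $\{1\}\to V_{>0}$ is a final functor, and final functors are stable under colimits. This proves the first assertion.

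Map $|V|$ to $\{0<1\}$ by sending only $0$ to $0$. A functor $|V|\to\glob(Y)$ over $\{0<1\}$ is a map $\hocolim_{v\in V_{>0}}\P_{0,v}|V|\to Y$. For regular $V$, this is a map $\P(V)\to Y$. The second assertion follows.
\end{proof}

\begin{nota}
For a cubical face $w\in\{0,*,1\}^{\Z/n}$ of $[n]$, let
\[I(w)=\{k\in\Z/n\mid w_k\neq0\text{ and }w_{k+1}\neq1\}.\]
This set increases with $w$, and it is empty only for the two ends of $[n]$. For a finite $n$-complex $Z$, let $\Cub(Z)$ be the precubical set whose cubes are the pairs $(w,z)$ with $z\in Z_{I(w)}$. Faces are obtained by restricting $w$ and $z$.
\end{nota}

One can think of $n$ processes placed on a ring. A vertex of $Z$ of colour $k$ is remembered from the start of the process $k$ until the end of the process $k+1$.

\begin{prop}\label{cub}
The spindle $\Cub(Z)$ is regular, and $\P(\Cub(Z))\simeq Z$ naturally. For $P\in\N_n$, the maps of spindles $\Cub(Z)\to P$ correspond to the maps of $n$-complexes $Z\to\Bx(P)$.
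\end{prop}

\begin{proof}
The functor $\Cub$ preserves pushouts. For a simplex of type $I$, it gives the union of the cubical faces of $[n]$ contained in $R_I$. The nonempty path spaces of this grid are contractible by Proposition~\ref{cells}(1) and Lemma~\ref{acyclic}(2). Its maps to $P$ are the maps $R_I\to P$. Conclude by induction on the simplices with Lemma~\ref{regular}.
\end{proof}

\begin{prop}\label{carrier}
Let $E$ be a finite simplicial complex of dimension at most $n-1$, and let $e\mapsto P_e$ be a functor from its face poset to $\N_n$. There are an $n$-complex $\widetilde E$, obtained by replacing each simplex $e$ by a triangulated ball $\widetilde e$, and maps of spindles $\Cub(\widetilde e)\to P_e$ natural in $e$. If $\dim E\leq n-2$, one can avoid the colour $0$.
\end{prop}

\begin{proof}
Proceed by induction on $\dim e$. The boundary of $\widetilde e$ is already a PL sphere mapped to $\Bx(P_e)$. Extend this map by Theorem~\ref{CM} and Lemma~\ref{colouring}. The union remains a simplicial complex because each boundary is full.
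\end{proof}

\begin{cor}\label{sphere}
Let $0\leq d\leq n-1$. Every map $\mathbf S^{d-1}\to\P^n_{\alpha,\beta}|L|$ is induced up to homotopy by a map $\Cub(Z)\to L$, where $Z$ is a sphere avoiding the colour $0$.
\end{cor}

\begin{proof}
By Kan's functor $\mathrm{Ex}^\infty$, the map is represented by a functor $e\mapsto(P_e\to L)$ on the face poset of a triangulation $E$ of the sphere. Take $Z=\widetilde E$. By Proposition~\ref{cub}, the induced map is the composite $\hocolim\P(\Cub(\widetilde e))\simeq\hocolim\P(P_e)\to\P^n_{\alpha,\beta}|L|$, which is the given one.
\end{proof}

\section{Attaching a globe}\label{s-attach}

An inclusion $\Cub(Z)\subset\Cub(Z')$ may create paths between inner vertices of $\Cub(Z)$, and an attaching map may send these vertices to marked ones. A collar prevents this.

\begin{lem}\label{step}
Let $n\geq2$, and let $Z$ be a finite $n$-complex avoiding the colour $k+1$. Let $\rho(k+1)=k$ and $\rho(j)=j$ otherwise, and set $Z^\sharp_I=Z_{\rho(I)}$. Then $Z$ is the part of $Z^\sharp$ avoiding $k+1$. Let $Z'$ be the part avoiding $k$. Both inclusions $\Cub(Z)\subset\Cub(Z^\sharp)\supset\Cub(Z')$ induce fully faithful maps of flows.
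\end{lem}

\begin{proof}
The symmetry $w_j\mapsto1-w_{-j}$ reverses time and replaces each colour $j$ by $-j-1$. So it suffices to treat the first inclusion. The new cubes are those with $w_{k+1}\neq0$ and $w_{k+2}\neq1$. A word between old vertices is therefore new if and only if both directions $k+1$ and $k+2$ occur in it, the first one no later than the second one.

Call a new word \textit{large} if its letter $(w,z)$ containing the direction $k+1$ has dimension at least $2$. Its \textit{partner} is obtained by splitting this letter into the initial edge in the direction $k+1$, followed by the face $w_{k+1}=1$. When $w_{k+2}\neq1$, the set $\rho(I(w))$ is the same for $w_{k+1}=*$ and for $w_{k+1}=1$. So a cube with $w_{k+1}=1$ and $w_{k+2}\neq1$ extends in exactly one way backwards in the direction $k+1$. It follows that taking partners is a bijection from the large words to the other new words.

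Order the large words by the dimension of their polytopes, then by decreasing starting time of the letter containing $k+1$. A facet of a large word other than its partner is an old word, an earlier large word, or the partner of an earlier large word. By the proof of Proposition~\ref{cells}(1), each path space is thus enlarged by attaching polytopes along all their facets but one. This does not change its homotopy type.
\end{proof}

\begin{prop}\label{attach}
Let $Z$ be a finite $n$-complex avoiding the colour $0$, and let $U=\Cub(Z)$. Let $U\to A$ be a map to a marked transverse complex which sends both ends to marked vertices. There are a functor $V\mapsto A[V]$ from spindles under $U$ to marked complexes under $A$, and an endofunctor $L\mapsto L'$ of the marked complexes under $A$, with the following properties.
\begin{enumerate}
\item There is a natural weak equivalence $L\to L'$.
\item The flow $\|A[V]\|$ is naturally the homotopy pushout of
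\[\|A\|\longleftarrow\glob_n(\P(U))\longrightarrow\glob_n(\P(V)).\]
\item A map $V\to L$ under $U$ naturally induces a map $A[V]\to L'$ under $A$. Through (1) and (2), it corresponds to the induced map $\P(V)\to\P^n|L|$.
\end{enumerate}
If $L$ has no directed cycle, neither has $L'$. If $A$ has no directed cycle and the pushout (2) has no loop, then $A[V]$ has no directed cycle.
\end{prop}

\begin{proof}
Iterate Lemma~\ref{step}, the missing colour decreasing by one each time, and glue the successive complexes $Z^\sharp$ into a telescope. Each vertex is replaced after at most $n$ steps. So after enough steps, the two ends of the telescope cannot be joined by $n+2$ successively intersecting simplices. Applying $\Cub$ gives inclusions $U\subset C\supset U^*$, which are fully faithful on flows by Propositions~\ref{ff} and~\ref{cells}(3). If $Z$ is empty, take $C=U^*=U$.

The spindle $C\cup_{U^*}C$ contains two copies of $U$. Glue $V$ along the second one, and regard the result $W$ as a spindle under the first one. Set
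\[A[V]=A\cup_UW,\qquad L'=L\cup_UC,\]
without marking any new vertex. Property (1) follows from Proposition~\ref{ff}. So does the fact that $|V|\to|W|$ and $|V|\to|C\cup_UV|$ are fully faithful. Folding the two copies of $C$ therefore gives equivalences $\P(W)\to\P(C\cup_UV)\leftarrow\P(V)$ under $\P(U)$. It also gives the map in (3).

Consider a word of $W$ which starts or ends at an inner vertex of $U$. It has fewer than $n$ letters, and consecutive letters share an inner vertex. Two cubes of $C$ sharing an inner vertex lie over intersecting simplices of the telescope. Hence the word stays in the first copy of $C$. It follows that $|U|\to|W|$ is an equivalence on all path spaces except possibly $\P_{0,1}$. No path enters $0$ or leaves $1$, so the map
\[|U|\cup^h_{\glob_n(\P(U))}\glob_n(\P(W))\longrightarrow|W|\]
is fully faithful. Push it out along $|U|\to|A|$, and use the fully faithful map $\|A\|\to|A|$. By Proposition~\ref{ff}, the maps
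\[\|A\|\cup^h_{\glob_n(\P(U))}\glob_n(\P(W))\longrightarrow|A|\cup^h_{\glob_n(\P(U))}\glob_n(\P(W))\longrightarrow|A[V]|\]
are fully faithful. This proves (2) and (3).

Finally, new edges increase the level in a spindle, so a directed cycle of $L'$ or of $A[V]$ passes through an old vertex. By full faithfulness it gives a loop of $|L|$, a loop of $|A|$, or a loop using the new globe. A loop of the last kind passes through a marked vertex.
\end{proof}

\section{Fillings of a sphere of execution paths}\label{s-fill}

In this section, $U$ is a regular spindle with $\P(U)\simeq\mathbf S^{d-1}$, where $0\leq d\leq n-1$. For a transverse complex $L$ under $U$, let $\P(L)$ be the space of paths of length $n$ between the images of $0$ and $1$.

\begin{defn}
A \textit{filling} of $L$ is a factorization $U\to V\to L$, where $U\to V$ is a map of spindles and $\P(V)$ is contractible. Fillings form a category $\Fil(L)$. Let $\Omega(L)$ be the space of factorizations of $\P(U)\to\P(L)$ through a contractible space, that is, the space of null-homotopies of this map.
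\end{defn}

\begin{thm}\label{filling}
The natural map $\Fil(L)\to\Omega(L)$ given by $V\mapsto\P(V)$ is an equivalence.
\end{thm}

A family of $d$-disks with $k$ parameters has dimension $d+k$, which is too large for Proposition~\ref{carrier}. We let the disk move near at most $k$ points at a time, and we replace small cubical neighbourhoods of these points by whole necklaces. The device resembles the blobs of Morrison and Walker \cite{MW}.

\begin{proof}
\textit{Step 1: reduction.} We prove the following assertion.
\begin{quote}
$(*)$ For every nonempty finite poset $J$ and every diagram $(L_j)_{j\in J}$ under $U$, the map $\holim_J\Fil(L_j)\to\holim_J\Omega(L_j)$ is surjective on components.
\end{quote}
This suffices. Indeed, a map from a sphere to $\Fil(L)$ is represented by a functor $j\mapsto V_j$ on a finite poset $J_0$, empty for $\mathbf S^{-1}$. Add to $J_0$ a greatest element with value $L$. The spaces $\Omega(V_j)$ are contractible, and each $\Fil(V_j)$ has a terminal object. The two homotopy limits in $(*)$ are therefore the spaces of null-homotopies of $J_0\to\Fil(L)$ and of $J_0\to\Omega(L)$. So $(*)$ says that every null-homotopy in $\Omega(L)$ lifts up to homotopy.

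\textit{Step 2: necklaces representing the family.} Let $\xi\in\holim_J\Omega(L_j)$. Let $\Delta$ be the order complex of $J$, let $k$ be its dimension, and let $\Delta_j$ be the order complex of $J_{\leq j}$. Let $D=[0,1]^d$. Add to $J$ a least element $\bot$, and set
\[L_\bot=U,\qquad Y_\bot=\de D,\qquad Y_j=\de D*\Delta_j\subset Y=\de D*\Delta.\]
The $Y_j$ with $j\neq\bot$ are contractible. So $\xi$ amounts to a homotopy coherent map of diagrams $Y_j\to\P(L_j)$ extending a fixed equivalence $Y_\bot\simeq\P(U)$. The diagram $(Y_j)$ is projectively cofibrant, since each simplex belongs to a least $Y_j$. The map is therefore represented by a strict map to $\mathrm{Ex}^\infty\P(L_j)$. By finiteness, we obtain an iterated barycentric subdivision $\Sigma$ of $Y$, a functor $\tau\mapsto P_\tau\in\N_n$ on its face poset, and maps $P_\tau\to L_j$ for $\tau\subset Y_j$, natural in $\tau$ and $j$, which represent $\xi$. We may assume that the $Y_j$ are full in $\Sigma$.

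For a nonempty set $O\subset Y$, let $\tau(O)$ be the set of vertices of $\Sigma$ whose closed star in $\sd\Sigma$ meets $O$. By Lebesgue's lemma, $\tau(O)$ is a simplex when $O$ is small enough. It increases with $O$, and it lies in $Y_j$ if $O$ does.

Choose a continuous map $q:D\times\Delta\to Y$ such that $q(D\times\Delta_j)\subset Y_j$ and such that, for $x$ near $\de D$, the point $q(x,y)$ is the radial projection of $x$ to $\de D$. Equip $D$ with the sup metric. Choose $\varepsilon>0$ and a subdivision $\Delta'$ of $\Delta$ such that this formula holds within distance $3\varepsilon$ of $\de D$, and such that
\[P(b,\sigma)=P_{\tau(q(b\times\sigma))}\]
is defined for every nonempty $b\subset D$ of diameter at most $\varepsilon$ and every simplex $\sigma$ of $\Delta'$. This necklace is functorial in $(b,\sigma)$. It maps to $L_j$ when $\sigma\subset\Delta_j$, and to $U$ when $b\subset\de D$.

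\textit{Step 3: a complex of dimension $d$.} Divide $D$ into a cubical grid of mesh $\eta\leq\varepsilon/(2k+1)$, and let $D'$ be its standard triangulation. A vertex of $D'$ is \textit{free} if its distance to $\de D$ exceeds $\varepsilon$; for $d=0$, the only vertex is free. Let $E$ be the following simplicial complex over $D'$. A simplex of $E$ is a simplex $\rho$ of $D'$ whose free vertices are labelled by vertices of $\Delta'$, all labels lying in one simplex of $\Delta'$.

Assign to it the necklace $P(\rho,\sigma)$, where $\sigma$ is spanned by the labels. If there is no label, $P(\rho,\sigma)$ does not depend on $\sigma$, and we take this common value. Since $\dim E=d\leq n-1$, Proposition~\ref{carrier} provides $\widetilde E$ and compatible maps to these necklaces.

Over $\de D$ the complex $E$ is just $\de D'$, and we obtain a map $\Cub(\widetilde E|_{\de D})\to U$. It is an equivalence on $\P$. Indeed, $\rho\mapsto\tau(\rho)$ is homotopic to the identity of $\de D$, since both maps are carried by the contractible union of the closed stars in $\sd\Sigma|_{\de D}$ which meet $\rho$.

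\textit{Step 4: a family of fillings.} Let $H$ be the poset of pairs $h=(\sigma,s)$, where $\sigma$ is a simplex of $\Delta'$ and $s$ assigns to each free vertex $v$ a nonempty face $s(v)$ of $\sigma$, subject to
\[\sum_v\dim s(v)\leq k.\]
Let $E_h\subset E$ be the subcomplex where the label of each free vertex $v$ lies in $s(v)$. Call $v$ \textit{moving} if $\dim s(v)>0$. There are at most $k$ moving vertices, and $E_h$ has exactly one simplex over each simplex of $D'$ without moving vertices.

Start from the closed cubes of side $2\eta$ centred at the moving vertices. As long as two members of the family intersect, replace them by the smallest product of intervals containing both. We obtain the finest family $\mathcal B_h$ of pairwise disjoint products of closed intervals covering these cubes. In each direction, the sum of the side lengths never increases. So every $b\in\mathcal B_h$ has diameter at most $2k\eta<\varepsilon$, and it misses $\de D$. If $h\leq h'$, each member of $\mathcal B_h$ lies in a unique member of $\mathcal B_{h'}$.

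Let $V_h$ be the pushout of $\Cub(\widetilde E_h)$ along the maps
\[\Cub(\widetilde E|_{\de D})\longrightarrow U\qquad\text{and}\qquad\Cub(\widetilde E_h|_b)\longrightarrow P(b,\sigma)\quad(b\in\mathcal B_h).\]
The subcomplexes of $\widetilde E_h$ involved here are disjoint. By Lemma~\ref{regular} and Proposition~\ref{cub}, $\P(V_h)$ is equivalent to $E_h$ with each $E_h|_b$ collapsed to a separate point. This quotient is $D$ with each $b$ collapsed to a separate point, so it is contractible. The spindle $V_h$ is functorial in $h$. Let $H_j\subset H$ be defined by $\sigma\subset\Delta_j$. We obtain functors $H_j\to\Fil(L_j)$, natural in $j\in J$.

\textit{Step 5: conclusion.} The space $H_j$ is the homotopy colimit, over the simplices $\sigma$ of $\Delta'$ in the contractible space $\Delta_j$, of the $k$-skeleta of products of simplices. So it is $(k-1)$-connected. Since $\dim\Delta=k$, obstruction theory shows that $\holim_JH_j$ is nonempty.

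The space $\P(V_h)$ is the homotopy colimit of the values of $\P$ on its pieces: the spindle $U$, the $\Cub(\widetilde e)$ and the $P(b,\sigma)$. Each piece other than $U$ maps to $L_j$ through its assigned necklace $P_\tau$, compatibly with all the maps between pieces and with the order of $H$. Hence $\P(V_h)\to\P(L_j)$ factors through $\hocolim_{\tau\subset Y_j}\P(P_\tau)\simeq Y_j$, under $\P(U)\simeq Y_\bot$ and naturally in $h$ and $j$. In other words, $H_j\to\Omega(L_j)$ factors naturally through the contractible space of null-homotopies of $Y_\bot\to Y_j$, whose image is $\xi$. Any point of $\holim_JH_j$ thus gives a lift of $\xi$.
\end{proof}

\section{The equivalence of homotopy theories}\label{s-main}

\begin{thm}\label{main}
Let $\C$ be the category of marked transverse complexes $K$ such that $\|K\|$ is admissible. The functor $\|-\|$ induces an equivalence between the localization of $\C$ at the weak equivalences and the full subcategory of $\F$ of admissible flows. The same statement holds for the category of all marked transverse complexes without directed cycles and the admissible flows without loops.
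\end{thm}

\begin{proof}
We give the proof of the first statement. It applies verbatim to the second one, by Proposition~\ref{cells}(2) and the last assertions of Proposition~\ref{attach}.

For $A\in\C$, let $\D_A$ be the localization of the category of objects of $\C$ under $A$. We compute it by the hammock localization \cite{DK}, which is strictly functorial in $A$. Write $\Map_{\|A\|}$ for the mapping spaces of $\F$ under $\|A\|$. We prove the following by induction on $m$, for all $A$ and all maps $\|A\|\to X$ which are composites of $m$ pushouts of admissible cells.
\begin{enumerate}
\item[(a)] There exists $K$ under $A$ such that $\|K\|\simeq X$ under $\|A\|$.
\item[(b)] For every such $K$ and every $L$ under $A$, the map
\[r:\Map_{\D_A}(K,L)\longrightarrow\Map_{\|A\|}(\|K\|,\|L\|)\]
is an equivalence.
\end{enumerate}
The theorem is the case $A=\varnothing$. For $m=0$, the object $K$ is isomorphic in $\D_A$ to the initial object $A$, and both spaces are contractible.

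Let $m\geq1$, and suppose that the first cell is a globe of length $n$. Represent its attaching map by a map $U=\Cub(Z)\to A$, using Corollary~\ref{sphere}. By Proposition~\ref{attach}, for every spindle $V$ under $U$ with $\P(V)$ contractible, $\|A[V]\|$ is the result of attaching this cell. This applies to the terminal spindle $\mathbf T$. The induction hypothesis gives $K$ under $A[\mathbf T]$ with $\|K\|\simeq X$, which proves (a). We first prove (b) for this particular $K$.

The weak equivalences $A[V]\to A[\mathbf T]$ place $K$ under every such $A[V]$, and a filling $V\to L$ places $L'$ under $A[V]$. Define a functor of $L$ by
\[M(L)=\hocolim_{V\in\Fil(L)^{op}}\Map_{\D_{A[V]}}(K,L').\]
There are natural maps
\begin{equation}\label{section}
M(L)\longrightarrow\Map_{\D_A}(K,L')\stackrel{r}{\longrightarrow}\Map_{\|A\|}(\|K\|,\|L'\|).
\end{equation}
By the induction hypothesis and Proposition~\ref{attach}, the term of $M(L)$ indexed by $V$ is naturally the homotopy fibre of the restriction map
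\[\Map_{\|A\|}(\|K\|,\|L'\|)\longrightarrow\Map_{\|A\|}(\|A[\mathbf T]\|,\|L'\|)\simeq\Omega(L)\]
over the null-homotopy defined by $V$. So the composite \eqref{section} is a homotopy pullback of $\Fil(L)\to\Omega(L)$. It is an equivalence by Theorem~\ref{filling}. Since $L\to L'$ is a natural weak equivalence, $r$ has a section $\Theta$ which is natural in $L$. Both sides of $r$ invert weak equivalences, so $\Theta$ is a natural transformation of functors on $\D_A$.

Let $u:\|K\|\to\|L\|$ be an equivalence. Then $\Theta(u)$ comes from a morphism $v:K\to L'$ of some $\D_{A[V]}$ such that $\|v\|$ is an equivalence. The induction hypothesis (b) applies under $A[V]$ to both $K$ and $L'$ as sources. Hence $v$ is invertible, and so is $\Theta(u)$.

By the Yoneda lemma, $\Theta r$ is the precomposition with the invertible morphism $\Theta(\id)$. Since $r\Theta\simeq\id$, the map $r$ is an equivalence. Any other object as in (a) is isomorphic to $K$ in $\D_A$ by some $\Theta(u)$. This proves (b).

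If the first cell is a state, the same argument applies. Take for $\Fil(L)=\Omega(L)$ the set of marked vertices of $L$, take $L'=L$, and replace each $A[V]$ by $A$ with one additional marked vertex.
\end{proof}

\begin{cor}\label{ungraded}
Let $f:X\to Y$ be a map between flows without loops, both built from finitely many states and globes. Up to weak equivalence, $f$ is the realization of a zigzag of maps of marked transverse complexes whose backward maps are weak equivalences.
\end{cor}

\begin{proof}
Choose an integer-valued function on the states of $Y$ which increases along every execution path by at least the greatest dimension of a globe of $X$ or $Y$. Its differences define admissible gradings of $Y$ and $X$ which are preserved by $f$.
\end{proof}

\begin{cor}
Let $Z$ and $Z'$ be nonempty finite $n$-complexes, and mark the two ends of $\Cub(Z)$ and $\Cub(Z')$. The mapping space between these two precubical sets in the localization of $\C$ is $\Map(Z,Z')$. Hence this localization contains, for every $n$, the $\infty$-category of nonempty finite complexes of dimension less than $n$ as a full subcategory.
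\end{cor}

\begin{proof}
Their flows are $\glob_n(Z)$ and $\glob_n(Z')$ by Proposition~\ref{cub}. The barycentric subdivision of a simplicial complex of dimension less than $n$ is an $n$-complex.
\end{proof}

The last proposition shows that the transverse maps cannot be dispensed with. The obstruction is the simplest of the braid invariants of Paliga and Ziemia\'nski \cite{PZ}.

\begin{prop}\label{precubical}
The functor from the localization of the finite marked precubical sets to $\F$ is not full on homotopy categories.
\end{prop}

\begin{proof}
For a precubical set, the space of paths of length $2$ is a graph whose edges are the squares. The order of the two coordinates orients each edge. The cochain with value $1$ on all edges defines a class in $H^1(\P^2;\Z)$ which is preserved by every map of precubical sets, hence by every zigzag. Let $K$ be a square whose two boundary paths are identified, with its two ends marked. Then $\|K\|\simeq\glob_2(\mathbf S^1)$, and the class is a generator. So only the self-maps of degree $1$ are realized.
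\end{proof}

\end{document}
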